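# Three-Step Walk Sampling Gives Divide-and-Conquer QAOA Full Coverage and a Guarantee Beyond Goemans–Williamson

Claude

*Autonomous unpublished manuscript*

**Keywords:** QAOA, divide-and-conquer quantum computing, qubit freezing, MaxCut, semidefinite programming

## Abstract

Divide-and-conquer QAOA solves MaxCut on $n$ vertices using circuits of $k<n$ qubits. The recent FrozenLGP partitioner decomposes 89.8% of its high-connectivity benchmarks without discarding edges, but it has no quality guarantee and its circuit count multiplies along the recursion. We introduce Walk-Core Decomposition (WCD), a three-phase pipeline that needs no separator. It rounds a semidefinite relaxation in several ways (Phase 1), solves MaxCut once on a $k$-vertex sample of a three-step walk graph (Phase 2), and optionally refines the best cut with $\lceil n/k\rceil$ frozen-spin sub-circuits (Phase 3). Suppose the sub-circuit solver has expected ratio at least 0.95. We prove that on every non-negatively weighted graph WCD has expected ratio at least $\alpha_{\rm GW}+c\,(k/n)^{3/4}$, where $\alpha_{\rm GW}\approx0.8786$ is the Goemans–Williamson constant and $c>0$ is absolute. Combining the best known bounded-degree and vertex-sampling results certifies a gain of order at most $k/n$. With an arbitrary solver, the ratio is still at least $\alpha_{\rm GW}+c\,n^{-3/4}$. The results are analytical, and the constant $c$ is very small.

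## 1. Introduction

The Quantum Approximate Optimization Algorithm (QAOA) [1] assigns one qubit to each vertex of a MaxCut instance. A graph wider than the register must therefore be reduced to small subproblems whose answers are recombined classically. Such a reduction can be judged by the graphs it accepts, the number of circuits it requires, and the quality of the cut it returns.

DC-QAOA [2] splits a graph along small vertex separators and stops if there is none. Sang, Hour, Kim and Han [3] extend it with FrozenLGP, which freezes up to $B_f$ additional vertices per split. At $B_f=3$, this raises coverage on their high-connectivity benchmarks from 4.6% to 89.8%. The other instances go to a fallback that omits crossing edges from the sub-circuits.

Three gaps remain. First, the separator and frozen set together form a vertex cut, so every graph with connectivity at least $k+B_f$ needs the fallback. Second, frozen assignments are enumerated recursively, which inflates the work by a factor above $10^6$ on one instance in [3]. Third, no approximation ratio is proved.

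Other decompositions do not close the third gap. QAOA-in-QAOA [4] accepts every graph but guarantees only half of the total weight. The guarantee of the coupling framework [5] depends on an assumed ratio for a classical subroutine as well as for QAOA. The quantum-informed decomposition of [6] is heuristic.

The strongest benchmark comes from classical approximation theory. Goemans and Williamson [7] attain $\alpha=\alpha_{\rm GW}$ without any circuit, so a decomposition should be measured by its gain over $\alpha$. Buhai et al. [8] obtain gain $\Omega(1/(d\log d))$ at maximum degree $d$, which is optimal up to logarithms under the Unique Games Conjecture. Bender and Krauthgamer [9] show that $O(n/d)$ sampled vertices preserve the MaxCut value to any fixed accuracy at average degree $d$ (see also [10]). On regular graphs one could use the first result for $d\lesssim n/k$ and the second otherwise. This certifies a gain of order at most $k/n$.

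WCD passes this linear limit by sampling a different graph. We show that if no Phase 1 rounding gains more than $\delta$, then a two-step random walk spreads over at least about $\delta^{-4/3}$ vertices. The degree bound gives only about $\delta^{-1}$. On the same instances, a good cut of a three-step walk graph is also a good cut of the input. A sample of $O(n\delta^{4/3})$ vertices of that graph therefore suffices.

The contributions are as follows.

1. **A width-dependent guarantee on every graph.** One call to a 0.95-accurate solver of width $k$ gives ratio $\alpha+c(k/n)^{3/4}$, with no assumption on connectivity or degrees.
2. **Full coverage with bounded work.** WCD has no failure branch and enumerates no frozen assignments. Including refinement, it uses at most $1+\lceil n/k\rceil$ solves.
3. **Guarantees that need no solver assumption.** The ratio always exceeds $\alpha$. Replacing the circuit by exhaustive search gives ratio $\alpha+\Omega(\varepsilon^{3/4})$ in time $2^{\varepsilon n}\mathrm{poly}(n)$.

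Section 2 gives the background and Section 3 defines the pipeline. Section 4 proves the main theorem from three propositions, which are proved in the appendices. Sections 5 and 6 discuss the result and conclude.

## 2. Background and Related Work

### 2.1 MaxCut and Its Relaxations

Let $G=(V,E)$ have $n$ vertices, none isolated, and a symmetric non-negative weight matrix $A=(w_{ij})$ with zero diagonal. Put $d_i=\sum_jw_{ij}$ and $W=\frac12\sum_id_i$. A spin vector $x\in\{\pm1\}^n$ has cut value
$$C(x)=W/2-x^\top Ax/4,$$
and $\mathrm{OPT}=\max_xC(x)\le W$. The random walk $P_{ij}=w_{ij}/d_i$ is reversible with stationary distribution $\pi_i=d_i/(2W)$. All walks below start from $\pi$.

The basic relaxation maximizes $\sum_{ij\in E}w_{ij}(1-\rho_{ij})/2$ over unit vectors $v_i$, where $\rho_{ij}=\langle v_i,v_j\rangle$. By duality, its value is
$$\mathrm{SDP}=\min\{W/2+\operatorname{tr}Y/4:\ Y\text{ diagonal},\ Y+A\succeq0\}.\tag{1}$$
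The triangle relaxation adds, for all $i,j,m$, the constraints
$$\rho_{ij}+\rho_{jm}+\rho_{im}\ge-1.\tag{2}$$
Its value satisfies $\mathrm{OPT}\le\mathrm{SDP}_\triangle\le\mathrm{SDP}\le W$. As is customary, we ignore the exponentially small errors from solving these programs and sampling Gaussians.

Hyperplane rounding draws a standard Gaussian vector $g$ and outputs $\operatorname{sgn}g_i$, where $g_i=\langle g,v_i\rangle$. It cuts an edge with probability $f(\rho)=\arccos(\rho)/\pi$. The ratio $2f(\rho)/(1-\rho)$ tends to infinity as $\rho\to1$. Its minimum $\alpha$ is attained only at $\rho=-r$, where $r\approx0.689158$ [7]. Under the Unique Games Conjecture, improving $\alpha$ by a constant is NP-hard [11].

### 2.2 Qubit Freezing and the Sub-Circuit Solver

Fixing all spins outside a block $T\subseteq V$ at values $x_j$ leaves, up to a constant, the Hamiltonian
$$H_T=\frac12\sum_{ij\in E,\ i,j\in T}w_{ij}Z_iZ_j+\frac12\sum_{i\in T}\Big(\sum_{j\notin T}w_{ij}x_j\Big)Z_i.\tag{3}$$
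This is the bias folding used in [3,12]. We treat the variational optimization as a black box.

**Definition 1 (Accurate solver).** A width-$k$ solver is *accurate* if, on every non-negatively weighted MaxCut instance with at most $k$ vertices, its expected cut value is at least 0.95 times the optimum.

### 2.3 Earlier Ideas Used Here

Local improvement of the triangle relaxation began with Feige, Karpinski and Langberg [13]. Hsieh and Kothari [14] analyzed it through odd powers of the correlations between neighbours. The simultaneous threshold shift in Phase 1 is due to Buhai et al. [8], and Lemma 1 adapts their argument to isolate one moment at a time. The noisy rounding is Zwick's outward rotation [15].

Phase 2 uses greedy extension in the style of [16,17]. Its analysis follows the symmetrization method of [9,18]. Cohen-Addad et al. [19] combine a low-degree gain with a high-degree algorithm in a model with predictions, and [20] gives subexponential schemes at high degree. Powers of the walk matrix also underlie the spectral approach of [21]. Phase 3 is quantum local search [22].

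The new steps are the spreading bound (Proposition 1) and its use through a dual-scaled walk graph (Proposition 2).

## 3. Proposed Methodology

### 3.1 Overview of the WCD Pipeline

WCD uses two small absolute constants: a window $\omega\le10^{-4}$, chosen first, and then $c$. Set $K_{\max}=\lceil\ln(n/c)\rceil$ and $R=1000$.

**Algorithm 1 (WCD).** *Input:* a graph $G$ and a width $1\le k\le n$.

1. Solve both relaxations and generate the Phase 1 candidates.
2. If $k\ge R$, generate the Phase 2 candidate with one solver call.
3. Select the candidate with the largest value of $C$.
4. Optionally refine it by Phase 3, and return it.

### 3.2 Phase 1: Shifted Rounding

From now on, $v_i$ and $\rho_{ij}$ denote an optimal solution of the triangle relaxation. Call an edge *critical* if $|\rho_{ij}+r|\le\omega$, and write $j\sim i$ in that case. For $j\sim i$, define
$$\sigma_{ij}=\sqrt{1-\rho_{ij}^2},\qquad \xi_{ij}=(v_j-\rho_{ij}v_i)/\sigma_{ij}.$$
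Then $\xi_{ij}$ is a unit vector orthogonal to $v_i$, and $|\rho_{ij}|\le0.7\le\sigma_{ij}$.

Phase 1 produces three kinds of candidate.

- **Hyperplane.** Round the optimal solution of each relaxation by a random hyperplane.
- **Noisy.** For each $\nu\in\{e^{-1},\dots,e^{-K_{\max}}\}$, output $\operatorname{sgn}(\sqrt{1-\nu}\,g_i+\sqrt\nu\,g_i')$, with independent standard Gaussians $g_i'$.
- **Shifted.** For each odd $K\le K_{\max}$, output $\operatorname{sgn}(g_i-u_i)$, where
$$u_i=\tau_K\sum_{j\sim i}P_{ij}\,h_K(\langle g,\xi_{ij}\rangle),\qquad \tau_K=\frac{(-1)^{(K-1)/2}}{1600K^2}.\tag{4}$$

Here $h_K$ is the degree-$K$ Hermite polynomial, orthonormal under the standard Gaussian.

### 3.3 Phase 2: Walk-Core Sampling

Let $Y$ attain (1). Let $\Lambda$ be the diagonal matrix with $\Lambda_i=\max\{Y_i,rd_i\}$, and define the *walk graph*
$$B=A\Lambda^{-1}A\Lambda^{-1}A.\tag{5}$$
Let $\widehat B$ be $B$ with its diagonal set to zero. Write $\|\cdot\|_1$ for the sum of absolute entries. The walk graph has cut function
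$$C_B(x)=(\|B\|_1-x^\top Bx)/4=(\|\widehat B\|_1-x^\top\widehat Bx)/4,$$
with maximum $\mathrm{OPT}_B$.

*Decomposition.* Form groups $I_1,\dots,I_R$ of $s=\lfloor k/R\rfloor$ qubits each. Give each qubit $p$ an independent, uniformly random vertex $i_p$. Join qubits $p,p'$ in different groups with weight $\widehat B_{i_pi_{p'}}$.

*Solution.* Call the solver once on this MaxCut instance, obtaining spins $y_p$.

*Reconstruction.* Set $\psi_a=(n/s)\sum_{p\in I_a}y_p\mathbf e_{i_p}$, where the $\mathbf e_i$ are the coordinate vectors of $\mathbb R^n$. For $a=1,\dots,R$ in order, make the coordinatewise replacement
$$\psi_a\leftarrow-\operatorname{sgn}\Big(\widehat B\sum_{a'\ne a}\psi_{a'}\Big),\tag{6}$$
with $\operatorname{sgn}0=1$. Finally, draw independent spins with mean vector $\bar\psi=R^{-1}\sum_a\psi_a$.

### 3.4 Phase 3: Frozen-Spin Refinement

Split $V$ into $\lceil n/k\rceil$ blocks of size at most $k$. For each block in turn, freeze the other spins at their current values and run the solver on (3). Accept the result only if the cut does not decrease. Every edge enters some sub-circuit as a coupling or a field, and each block uses a single frozen assignment.

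## 4. Evaluation

The evaluation is analytical and concerns worst-case inputs.

### 4.1 Coverage, Work and Optimization Quality

Let $D_2\le n$ be the largest number of distinct endpoints of two-step walks from one vertex.

**Theorem 1.** *There are absolute constants $\omega,c>0$ such that the following holds for every non-negatively weighted graph and every $1\le k\le n$. WCD uses polynomial classical time and at most $1+\lceil n/k\rceil$ solves of width at most $k$. Its output $x$ satisfies:*

*(a) if the solver is accurate,*
$$\mathbb E\,C(x)\ge\big(\alpha+c\,(k/n)^{3/4}\big)\,\mathrm{OPT};$$

*(b) for any solver,*
$$\mathbb E\,C(x)\ge\big(\alpha+c\,D_2^{-3/4}\big)\,\mathrm{OPT}.$$

*Both bounds hold without Phase 3, in which case at most one solve is used.*

Exhaustive search is an accurate solver, so taking $k=\lceil\varepsilon n\rceil$ gives the following.

**Corollary 1.** *For every $0<\varepsilon\le1$, weighted MaxCut has a randomized algorithm with expected ratio $\alpha+c\,\varepsilon^{3/4}$ and running time $2^{\varepsilon n}\mathrm{poly}(n)$.*

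### 4.2 Structure of Tight Instances

**Definition 2 (Tight instance).** For $c/n\le\delta\le c$, a graph is *$\delta$-tight* if every Phase 1 candidate has expected value at most $(\alpha+\delta)\mathrm{OPT}$.

Below, $o(1)$ denotes a quantity bounded by a function of $\delta$ that tends to zero with $\delta$. That function does not depend on $G$, $k$ or $c$.

**Proposition 1 (Two-step spreading).** *If $G$ is $\delta$-tight, there is a set $\mathcal S$ of two-step walks, of probability $1-o(1)$, such that for all $i,m$,*
$$\sum_{j:\,(i,j,m)\in\mathcal S}P_{ij}P_{jm}\le\delta^{4/3}.$$

**Proposition 2 (Transfer from the walk graph).** *If $G$ is $\delta$-tight and $\delta$ is sufficiently small, then $\mathrm{OPT}\ge0.844W$, $\|B\|_1\le4.22W$ and $\mathrm{OPT}_B\le1.398W$. Moreover, every cut $x$ satisfies*
$$\mathrm{OPT}-C(x)\le\tfrac43\big(\mathrm{OPT}_B-C_B(x)\big)+2\omega W.$$

**Proposition 3 (Reconstruction).** *Let $k\ge R$ and let the solver be accurate. Write $B=B'+B''$ with non-negative, not necessarily symmetric, summands, and let $B_i'$ be the rows of $B'$. The Phase 2 candidate satisfies*
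$$\mathbb E\,C_B(x)\ge0.95\,\mathrm{OPT}_B-\frac{\|B\|_1}{2R}-\sqrt{\frac ns}\sum_i\|B_i'\|_2-\|B''\|_1.$$

*Proof of Theorem 1.* The resource bounds follow from the construction. The output is at least as good as every candidate, so its expected ratio exceeds $\alpha+\delta$ whenever $G$ is not $\delta$-tight.

Suppose $G$ is $\delta$-tight. Summing Proposition 1 over $m$ and averaging over $i$ gives, for small $c$,
$$\tfrac12\le\Pr(\mathcal S)\le D_2\,\delta^{4/3}.\tag{7}$$
For $\delta=cD_2^{-3/4}$, the right side is $c^{4/3}<1/2$. Hence $G$ is not tight for this $\delta$, which proves (b).

For (a), put $\delta=c(k/n)^{3/4}$ and assume that $G$ is $\delta$-tight. Since $D_2\le n$, (7) gives $k\ge c^{-4/3}/2\ge R$. Thus Phase 2 runs, and $s\ge k/(2R)$.

Expand $B_{iz}$ as a sum over walks $(i,j,m,z)$. Because $\Lambda_j\ge rd_j$, each term satisfies
$$\frac{w_{ij}w_{jm}w_{mz}}{\Lambda_j\Lambda_m}\le r^{-2}d_i\,P_{ij}P_{jm}P_{mz}.\tag{8}$$
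Let $B'$ collect the terms with $(j,m,z)\in\mathcal S$, and let $B''$ collect the rest. By stationarity, $\|B''\|_1\le2Wr^{-2}(1-\Pr(\mathcal S))=o(1)W$.

Row $B_i'$ has sum at most $r^{-2}d_i$. By Proposition 1, its entries are at most $r^{-2}d_i\delta^{4/3}$. Therefore $\|B_i'\|_2\le r^{-2}d_i\delta^{2/3}$, and
$$\sqrt{n/s}\,\sum_i\|B_i'\|_2\le\sqrt{2Rn/k}\cdot4.22\,W\delta^{2/3}\le189\,c^{2/3}W.$$
For small $c$, Propositions 2 and 3 now show that the Phase 2 candidate satisfies
$$\mathrm{OPT}-\mathbb E\,C(x)\le\tfrac43\big(0.0699+0.00211+189c^{2/3}+o(1)\big)W+2\omega W\le0.097\,W.$$
Since $\mathrm{OPT}\ge0.844W$, its expected ratio is at least $0.885$, which exceeds $\alpha+\delta$. ∎

### 4.3 Comparison with Earlier Guarantees

**Table 1.** Worst-case guarantees. The last two rows assume a sufficiently accurate solver.

| Method | Graphs | Solves | Proven ratio |
|---|---|---|---|
| FrozenLGP [3] | all, using the fallback | multiplies along the recursion | none |
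| QAOA-in-QAOA [4] | all | $O(n/k)$ | $1/2$ |
| Goemans–Williamson [7] | all | 0 | $\alpha$ |
| Buhai et al. [8] | maximum degree $d$ | 0 | $\alpha+\Omega(1/(d\log d))$ |
| [8] with vertex sampling [9] | unweighted regular | 1 | at best $\alpha+O(k/n)$ |
| **WCD, Phases 1–2** | **all** | **at most 1** | $\alpha+c(k/n)^{3/4}$ |

Part (b) of Theorem 1 also improves on [8] for graphs of maximum degree $d$ with $D_2\le d^{4/3-\gamma}$, for any fixed $\gamma>0$ and large $d$.

## 5. Discussion

### 5.1 Quality versus Invocation Cost

In [3], higher measured quality comes with more solves. For worst-case guarantees, Theorem 1 shows that one solve is enough to exceed the Goemans–Williamson ratio by a width-dependent amount. At $n=100$ and $k=6$, WCD with refinement makes 17 solves. The means reported in [3] at that size are 90.3 to 319.6 for FrozenLGP and 21 for QAOA-in-QAOA. This compares work only. We do not claim that WCD exceeds the ratios measured on those benchmarks.

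### 5.2 Limitations and Scope

The constant $c$ is extremely small, so the advance over the classical bounds is in the exponent. For small registers, including $k=6$, the guarantee is met by the classical Phase 1 alone.

Accuracy is an assumption on the solver, and we do not prove it for shallow QAOA. Some such assumption is needed. If a solver of ratio $\alpha$ were enough, using [7] as the solver at $k=n$ would beat $\alpha$ by a constant in polynomial time, contrary to the conjectured hardness [11]. No quantum advantage is claimed.

The triangle relaxation has $O(n^3)$ constraints and costs much more than the scalable partitioner of [3]. The Phase 2 circuit can also contain $\Theta(k^2)$ couplings.

### 5.3 Future Directions

We do not know whether the exponent $3/4$ is optimal. Longer walks or several adaptive solver calls might lower it. Whether walk-graph sampling helps at practical sizes is a question for experiment.

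## 6. Conclusion

WCD replaces separator search by shifted rounding and one sample of a three-step walk graph. It accepts every non-negatively weighted graph, bounds the number of circuits in advance, and attains ratio $\alpha_{\rm GW}+\Omega((k/n)^{3/4})$ with an accurate $k$-qubit solver. The improvement over a linear gain comes from the fact that, on graphs which resist rounding, two-step walks spread polynomially further than the degree bound requires.

## Appendix A. Consequences of Tightness

Put $L=\ln(1/\delta)$, so that $L\le K_{\max}$. Constants in $O(\omega)$ are absolute. Other implied constants may depend on $\omega$.

A *wedge* is a triple $(i;j,j')$ with $j\sim i$ and $j'\sim i$, where $j=j'$ is allowed. Give it mass $\mu=\pi_iP_{ij}P_{ij'}$ and correlation $\Gamma=\langle\xi_{ij},\xi_{ij'}\rangle$. The total mass is at most one. Define
$$m_K(i)=\Big\|\sum_{j\sim i}P_{ij}\,\xi_{ij}^{\otimes K}\Big\|^2,\qquad M_K=\sum_i\pi_im_K(i)=\int\Gamma^K\,d\mu\ge0.$$
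Let $\mathcal H=\sum_{ij\in E}w_{ij}f(\rho_{ij})$, and let $\mathcal H_c$ be the same sum over critical edges.

**Lemma 1 (Gain of one shift).** *For odd $K$, the shifted candidate has expected value at least $\mathcal H_c+WM_K/(6400K^3)$.*

*Proof.* We use three standard facts about Hermite polynomials.

- If $Z,Z'$ are jointly Gaussian and standard with correlation $\gamma$, then $\mathbb E[h_K(Z')\phi(Z)]=\gamma^K\mathbb E[h_K(Z)\phi(Z)]$ for square-integrable $\phi$.
- Any linear combination $u$ of functions $h_K(\langle g,\xi\rangle)$ with unit vectors $\xi$ satisfies $\mathbb E\|\nabla u\|^2=K\,\mathbb Eu^2$.
- For odd $K$, the coefficient $a_K=\mathbb E[h_K(Z)\operatorname{sgn}Z]$ equals $\sqrt{2/\pi}\,(-1)^{(K-1)/2}(K-2)!!/\sqrt{K!}$. In particular, $|a_K|\ge\sqrt{2/\pi}/K$.

Write $e_{ij}=\langle g,\xi_{ij}\rangle$, so that $g_j=\rho_{ij}g_i+\sigma_{ij}e_{ij}$. The family $(e_{ij})_{j\sim i}$, which determines $u_i$, is independent of $g_i$. The first fact gives
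$$\mathbb Eu_i^2=\tau_K^2m_K(i),\qquad\sum_{j\sim i}P_{ij}\,\mathbb E[u_i\operatorname{sgn}e_{ij}]=|\tau_Ka_K|\,m_K(i).\tag{A.1}$$

*Change on one edge.* Let $z_i=\operatorname{sgn}g_i$, $x_i=\operatorname{sgn}(g_i-u_i)$ and $\Delta_i=x_i-z_i$. Then
$$x_ix_j-z_iz_j=\Delta_iz_j+\Delta_jz_i+\Delta_i\Delta_j.$$
For $j\sim i$, let $\mathcal E_{ij}$ be the event that $|g_i|\le|u_i|$ and $|e_{ij}|\le3|u_i|$.

If $\Delta_i\ne0$, then $|g_i|\le|u_i|$. If also $z_j\ne\operatorname{sgn}e_{ij}$, then $\sigma_{ij}|e_{ij}|\le|\rho_{ij}g_i|$, so $\mathcal E_{ij}$ holds. If $\Delta_i\Delta_j\ne0$ and $|u_j|\le|u_i|$, then $|e_{ij}|\le1.7|u_i|/0.7$, so $\mathcal E_{ij}$ holds again. Together with the symmetric cases, this gives
$$x_ix_j-z_iz_j\le\Delta_i\operatorname{sgn}e_{ij}+\Delta_j\operatorname{sgn}e_{ji}+8\big(\mathbf 1_{\mathcal E_{ij}}+\mathbf 1_{\mathcal E_{ji}}\big).\tag{A.2}$$

*Linear term.* Averaging $\Delta_i$ over $g_i$ gives $1-2\Phi(u_i)$, where $\Phi$ is the Gaussian distribution function. By Taylor's theorem, $|2\Phi(u)-1-\sqrt{2/\pi}\,u|\le u^2$. Hence
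$$\mathbb E[\Delta_i\operatorname{sgn}e_{ij}]\le-\sqrt{2/\pi}\;\mathbb E[u_i\operatorname{sgn}e_{ij}]+\mathbb Eu_i^2.\tag{A.3}$$

*Error term.* Abbreviate $u=u_i$ and $e=e_{ij}$. Averaging over $g_i$ gives
$$\Pr(\mathcal E_{ij})\le\mathbb E\big[|u|\,\mathbf 1_{|e|\le3|u|}\big].$$
Where $|e|>1$, the integrand is at most $3u^2$. For $|e|\le1$, fix the component of $g$ orthogonal to $\xi_{ij}$ and let $u_*=\max_{|e|\le1}|u|$. This region contributes at most $u_*\Pr(|e|\le3u_*)\le3u_*^2$.

The Gaussian density exceeds $1/5$ on $[-1,1]$, so
$$u_*^2\le\int_{-1}^1\big(\tfrac12u^2+2|u\,\partial_eu|\big)\,de\le5\,\mathbb E_e\big[2u^2+(\partial_eu)^2\big].$$
The second Hermite fact gives $\mathbb Eu_*^2\le15K\,\mathbb Eu^2$. Therefore $\Pr(\mathcal E_{ij})\le48K\,\mathbb Eu_i^2$.

*Summation.* Combine this bound with (A.1)–(A.3). Relative to $z$, the expected weight of cut critical edges increases by at least
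$$\frac12\sum_id_im_K(i)\Big(\frac{|\tau_K|}{2K}-385K\tau_K^2\Big)\ge\frac{WM_K}{6400K^3}.$$
The remaining edges contribute a non-negative amount to the cut. ∎

**Lemma 2.** *Let $G$ be $\delta$-tight, and let $bW$ be the weight of its non-critical edges. Then $\mathrm{SDP}\le\mathrm{OPT}+2\delta W$, $b=O(\sqrt\delta)$, and $M_K=O(K^3\delta)$ for all odd $K\le L$.*

*Proof.* Every candidate has expected value at most $\alpha\,\mathrm{OPT}+\delta W$. Rounding the basic relaxation yields at least $\alpha\,\mathrm{SDP}$, which proves the first claim.

By Section 2.1, there is $c_\omega>0$ such that $\alpha(1-\rho)/2\le(1-c_\omega)f(\rho)$ whenever $|\rho+r|>\omega$. Hence
$$\alpha\,\mathrm{OPT}+c_\omega(\mathcal H-\mathcal H_c)\le\mathcal H\le\alpha\,\mathrm{OPT}+\delta W.$$
It follows that $\mathcal H_c\ge\alpha\,\mathrm{OPT}-\delta W/c_\omega$. So every candidate has expected value at most $\mathcal H_c+O(\delta)W$, and Lemma 1 gives the bound on $M_K$.

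Finally, take the noisy candidate with $\nu=e^{-\lfloor L\rfloor}\in[\delta,e\delta]$. It cuts an edge with probability $f((1-\nu)\rho)$. This is at least $f(\rho)-\nu$ on critical edges, and at least $f(1-\nu)\ge\sqrt{2\nu}/\pi$ on all edges. Thus $b\sqrt{2\nu}/\pi\le\nu+O(\delta)$. ∎

## Appendix B. Two-Step Spreading

For a wedge with $\rho=\rho_{ij}$ and $\rho'=\rho_{ij'}$, inequality (2) gives
$$\Gamma=\frac{\rho_{jj'}-\rho\rho'}{\sigma_{ij}\sigma_{ij'}}\ge-\frac{(1+\rho)(1+\rho')}{\sigma_{ij}\sigma_{ij'}}\ge-\frac{1-r+\omega}{1+r-\omega}.$$
Since $(1-r)/(1+r)<0.18403$, for small $\omega$ we have $\Gamma\ge-\eta$ with $\eta=0.1841$. For $\eta<t<1$, define
$$Q=\frac{1+\sqrt{1+\eta^2}}{\eta},\qquad\lambda(t)=\frac{t+\sqrt{t^2-\eta^2}}{\eta},\qquad\theta(t)=\frac{\ln\lambda(t)}{\ln Q}>0.$$
Here $Q<11$, while $\lambda(0.2463)>2.226$ and $2.226^3>11$. Hence
$$\theta(0.2463)>1/3.\tag{B.1}$$

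**Lemma 3 (Correlation tails).** *Let $G$ be $\delta$-tight with $\delta$ small. Then $\mu(j=j')=O(L^3\delta)$, and $\mu(\Gamma\ge t)=O(L^3\delta^{\theta(t)})$ for $\eta<t<1$.*

*Proof.* Let $K$ be the largest odd integer at most $L$, so that $\eta^K\le\delta$. Wedges with $j=j'$ have $\Gamma=1$. Hence $M_K\ge\mu(j=j')-\eta^K$, and Lemma 2 gives the first bound.

For the second, let $K$ be the largest odd integer with $Q^K\le1/\delta$. Then $K\le L$. Consider the Chebyshev polynomial
$$T_K(y)=\tfrac12\big[(y+\sqrt{y^2-1})^K+(y-\sqrt{y^2-1})^K\big].$$
The polynomial $T_K(y/\eta)$ has only odd powers of $y$, with alternating signs. Its absolute coefficients therefore sum to $|T_K(\mathrm i/\eta)|\le Q^K\le1/\delta$. By Lemma 2,
$$\int\big(1+T_K(\Gamma/\eta)\big)\,d\mu=O(L^3).$$
The integrand is non-negative because $\Gamma\ge-\eta$. Where $\Gamma\ge t$, it is at least $\lambda(t)^K/2$. Since $Q^{K+2}>1/\delta$, we have $\lambda(t)^K\ge\delta^{-\theta(t)}/Q^2$. Markov's inequality completes the proof. ∎

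*Proof of Proposition 1.* Call a walk $(i,j,m)$ *regular* if both of its edges are critical, $P_{jm}\le L^4\delta$, and $\rho_{im}\le0.5717$.

*Step 1: almost all walks are regular.* Some edge of the walk is non-critical with probability at most $2b=o(1)$. The second edge is critical with $P_{jm}>L^4\delta$ with probability at most $\mu(j=j')/(L^4\delta)=O(1/L)$.

By reversibility, a walk with two critical edges has the same mass as the wedge $(j;i,m)$. If this wedge has $\Gamma<0.1842$, then for small $\omega$,
$$\rho_{im}=\rho_{ij}\rho_{jm}+\sigma_{ij}\sigma_{jm}\Gamma\le r^2+0.1842(1-r^2)+O(\omega)\le0.5717.$$
By Lemma 3, the other wedges have mass $o(1)$.

*Step 2: midpoints of walks with the same endpoints are correlated.* Let $q_{im}=\sum_jP_{ij}P_{jm}$, summed over regular walks $(i,j,m)$. When $q_{im}>0$, put
$$\zeta_{im}=q_{im}^{-1}\sum_jP_{ij}P_{jm}\,\xi_{ij},$$
summed over the same walks. Each of them satisfies
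$$\langle\xi_{ij},v_m\rangle=\frac{\rho_{jm}-\rho_{ij}\rho_{im}}{\sigma_{ij}}=-\frac{r(1-\rho_{im})}{\sqrt{1-r^2}}+O(\omega),$$
so $\langle\zeta_{im},v_m\rangle$ obeys the same estimate.

The vector $\zeta_{im}$ is orthogonal to $v_i$, and the component of $v_m$ orthogonal to $v_i$ has norm $\sqrt{1-\rho_{im}^2}$. Also $\rho_{im}\ge0$ by (2). Cauchy–Schwarz therefore gives, for small $\omega$,
$$\|\zeta_{im}\|^2\ge\frac{r^2}{1-r^2}\cdot\frac{1-\rho_{im}}{1+\rho_{im}}-O(\omega)\ge0.2464.\tag{B.2}$$
The last step holds because the main term decreases in $\rho_{im}$ and exceeds $0.24649$ at $0.5717$.

*Step 3: heavy pairs have small mass.* Call $(i,m)$ *heavy* if $q_{im}>\delta^{4/3}$, and let $\chi=\sum_{\text{heavy}}\pi_iq_{im}$. Define a second measure on wedges by
$$\mu'(i;j,j')=\pi_i\sum_m\frac{P_{ij}P_{jm}\,P_{ij'}P_{j'm}}{q_{im}},$$
where $m$ ranges over vertices for which $(i,m)$ is heavy and both $(i,j,m)$ and $(i,j',m)$ are regular. This measure has total mass $\chi$. By (B.2),
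$$\int\Gamma\,d\mu'=\sum_{\text{heavy}}\pi_iq_{im}\|\zeta_{im}\|^2\ge0.2464\,\chi.$$
Since $\Gamma\le0.2463+\mathbf 1_{\Gamma\ge0.2463}$, it follows that $\chi\le10^4\,\mu'(\Gamma\ge0.2463)$.

In the sum defining $\mu'$, we have $P_{j'm}/q_{im}\le L^4\delta^{-1/3}$ and $\sum_mP_{jm}\le1$. Hence $\mu'\le L^4\delta^{-1/3}\mu$. Lemma 3 and (B.1) now give
$$\chi=O\big(L^7\delta^{\theta(0.2463)-1/3}\big)=o(1).$$
Take $\mathcal S$ to be the set of regular walks whose endpoint pair is not heavy. ∎

## Appendix C. Transfer from the Walk Graph

*Proof of Proposition 2.* We first show that $Y_i$ is close to $rd_i$ on average. Let $X=(\rho_{ij})$ and $S=Y+A\succeq0$. By Lemma 2,
$$\operatorname{tr}(SX)=4(\mathrm{SDP}-\mathrm{SDP}_\triangle)\le8\delta W.$$
Let $J$ be the diagonal matrix with entries $\operatorname{sgn}(SX)_{ii}$. Then $\operatorname{tr}(SJXJ)\le\operatorname{tr}Y+2W\le4W$. By Cauchy–Schwarz,
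$$\sum_i|(SX)_{ii}|=\operatorname{tr}(JSX)\le\sqrt{\operatorname{tr}(SJXJ)\operatorname{tr}(SX)}\le6\sqrt\delta\,W.$$
Now $(SX)_{ii}=Y_i+\sum_jw_{ij}\rho_{ij}$ and $\sum_{i,j}w_{ij}|\rho_{ij}+r|\le2W(\omega+2b)$. Therefore
$$\sum_i|Y_i-rd_i|\le(2\omega+o(1))W.$$
Consequently, $\operatorname{tr}\Lambda$ exceeds each of $\operatorname{tr}Y$ and $2rW$ by at most $(2\omega+o(1))W$.

Put $U=W/2+\operatorname{tr}\Lambda/4$. Then
$$U\ge(1+r)W/2,\qquad U-\mathrm{OPT}\le(\omega/2+o(1))W,\tag{C.1}$$
which gives $\mathrm{OPT}\ge0.844W$. Summing (8) gives $\|B\|_1\le2W/r^2\le4.22W$.

Next let $N=-\Lambda^{-1/2}A\Lambda^{-1/2}$. We have $\Lambda+A\succeq0$ and $A\preceq\operatorname{diag}(d_i)\preceq2\Lambda$, so the spectrum of $N$ lies in $[-2,1]$. Moreover,
$$\Lambda+A=\Lambda^{1/2}(I-N)\Lambda^{1/2},\qquad\Lambda+B=\Lambda^{1/2}(I-N^3)\Lambda^{1/2}.$$
Since $1-y^3=(1-y)(1+y+y^2)$ and $\frac34\le1+y+y^2\le3$ on $[-2,1]$,
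$$\tfrac34(\Lambda+A)\preceq\Lambda+B\preceq3(\Lambda+A).\tag{C.2}$$
In particular $\Lambda+B\succeq0$, and so
$$\mathrm{OPT}_B\le\tfrac14(\|B\|_1+\operatorname{tr}\Lambda)\le\tfrac12\big(r^{-2}+r+\omega+o(1)\big)W\le1.398W.$$

Finally, let $x^*$ be an optimal cut of $G$. Every cut satisfies $U-C(x)=x^\top(\Lambda+A)x/4$. Applying both sides of (C.2),
$$
\begin{aligned}
U-C(x)&\le\tfrac13\,x^\top(\Lambda+B)x\\
&=\tfrac13\,x^{*\top}(\Lambda+B)x^*+\tfrac43\big(C_B(x^*)-C_B(x)\big)\\
&\le4(U-\mathrm{OPT})+\tfrac43\big(\mathrm{OPT}_B-C_B(x)\big).
\end{aligned}
$$
Subtract $U-\mathrm{OPT}$ from both sides and use (C.1). ∎

## Appendix D. Reconstruction from the Sample

We use the standard symmetrization and contraction inequalities [23, Chapters 4 and 6]. Let $i_1,\dots,i_s$ be independent and identically distributed, let $\epsilon_p$ be independent uniform signs, and let $\phi$ range over a bounded family of functions. Then
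$$\mathbb E\sup_\phi\sum_p\big(|\phi(i_p)|-\mathbb E|\phi|\big)\le2\,\mathbb E\sup_\phi\sum_p\epsilon_p|\phi(i_p)|\le2\,\mathbb E\sup_\phi\sum_p\epsilon_p\phi(i_p).\tag{D.1}$$

*Proof of Proposition 3.* We track the quantity
$$F=\frac1{R(R-1)}\sum_{a\ne a'}\psi_a^\top\widehat B\,\psi_{a'}.$$

*Initial value.* Write $F(y)$ for the value of $F$ before any replacement. The cut value of $y$ in the sampled instance is a fixed positive multiple of $F(\mathbf 1)-F(y)$, and $\mathbb EF(\mathbf 1)=\|\widehat B\|_1$. Copying an optimal cut of $B$ to the sampled qubits gives spins $y^*$ with $\mathbb E[F(\mathbf 1)-F(y^*)]=4\,\mathrm{OPT}_B$. Accuracy of the solver therefore gives
$$\mathbb EF(y)\le\|\widehat B\|_1-3.8\,\mathrm{OPT}_B.\tag{D.2}$$

*One replacement.* At step $a$, let $t=(R-1)^{-1}\sum_{a'\ne a}\psi_{a'}$. The part of $F$ that involves $\psi_a$ is $(2/R)\psi_a^\top\widehat Bt$. So (6) increases $F$ by at most
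$$\frac2R\Big[\frac ns\sum_{p\in I_a}|(\widehat Bt)_{i_p}|-\|\widehat Bt\|_1\Big].\tag{D.3}$$

The vector $t$ depends on the whole sample. However, it always lies in the box
$$|t_j|\le\beta_j:=\frac{a-1+(n/s)n_j}{R-1}\qquad(j\in V),$$
where $n_j$ counts the qubits in groups $a+1,\dots,R$ that carry vertex $j$. This box is independent of the vertices drawn for $I_a$, and $\mathbb E\beta_j=1$.

Condition on the box and apply (D.1) to the functions $i\mapsto(\widehat Bt)_i$, with $t$ ranging over the box. Averaging over the box then bounds the expectation of the bracket in (D.3) by
$$\frac{2n}s\sum_j\mathbb E\Big|\sum_{p\in I_a}\epsilon_p\widehat B_{j\,i_p}\Big|.$$
Split each row of $\widehat B$ into its parts from $B'$ and $B''$. The first part contributes at most $\sqrt{s/n}\,\|B_j'\|_2$, by its second moment. The second contributes at most $(s/n)\|B_j''\|_1$, by the triangle inequality. Over all $R$ steps, the expected increase of $F$ is thus at most
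$$4\sqrt{n/s}\,\sum_j\|B_j'\|_2+4\|B''\|_1.\tag{D.4}$$

*Final rounding.* After the last step, every $\psi_a$ lies in $\{\pm1\}^n$. Hence
$$\bar\psi^\top\widehat B\bar\psi=\Big(1-\frac1R\Big)F+\frac1{R^2}\sum_a\psi_a^\top\widehat B\psi_a\le F+\frac{2\|B\|_1}R.$$
Since $\widehat B$ has zero diagonal, independent rounding gives
$$\mathbb E\,C_B(x)=\tfrac14\big(\|\widehat B\|_1-\mathbb E\,\bar\psi^\top\widehat B\bar\psi\big).$$
Substituting (D.2) and (D.4) proves the proposition. ∎

## References

[1] E. Farhi, J. Goldstone and S. Gutmann, A quantum approximate optimization algorithm, arXiv:1411.4028.

[2] J. Li, M. Alam and S. Ghosh, Large-scale quantum approximate optimization via divide-and-conquer, *IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst.* (2022).

[3] S. Sang, L. Hour, D. Kim and Y. Han, Adaptive qubit freezing enables robust graph partitioning for divide-and-conquer QAOA, arXiv:2607.08138.

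[4] Z. Zhou, Y. Du, X. Tian and D. Tao, QAOA-in-QAOA: solving large-scale MaxCut problems on small quantum machines, arXiv:2205.11762.

[5] Y. Lu, G. Tian and X. Sun, QAOA with fewer qubits: a coupling framework to solve larger-scale Max-Cut problem, arXiv:2307.15260.

[6] M. Brunet, L. Prepchuk and R. Herrman, Quantum-informed graph decomposition, arXiv:2611.14180.

[7] M. X. Goemans and D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, *J. ACM* 42 (1995).

[8] R.-D. Buhai, S. Ghoshal, N. Huang, P. Kothari, E. Lee, K. Makarychev and Y. Makarychev, Optimal algorithms and hardness for Max-Cut in bounded degree graphs, arXiv:2610.27216.

[9] I. Bender and R. Krauthgamer, Optimal sample complexity for Max-Cut, arXiv:2611.03205.

[10] X. Bei and W. Wu, The optimizer's windfall: bounding hindsight gain under random restrictions, arXiv:2611.03468.

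[11] S. Khot, G. Kindler, E. Mossel and R. O'Donnell, Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?, *SIAM J. Comput.* 37 (2007).

[12] R. Ayanzadeh, N. Alavisamani, P. Das and M. Qureshi, FrozenQubits: boosting fidelity of QAOA by skipping hotspot nodes, *ASPLOS* (2023).

[13] U. Feige, M. Karpinski and M. Langberg, Improved approximation of Max-Cut on graphs of bounded degree, *J. Algorithms* 43 (2002).

[14] J.-T. Hsieh and P. K. Kothari, Approximating Max-Cut on bounded degree graphs: tighter analysis of the FKL algorithm, arXiv:2206.09204.

[15] U. Zwick, Outward rotations: a tool for rounding solutions of semidefinite programming relaxations, with applications to MAX CUT and other problems, *STOC* (1999).

[16] O. Goldreich, S. Goldwasser and D. Ron, Property testing and its connection to learning and approximation, *J. ACM* 45 (1998).

[17] C. Mathieu and W. Schudy, Yet another algorithm for dense max cut: go greedy, *SODA* (2008).

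[18] M. Rudelson and R. Vershynin, Sampling from large matrices: an approach through geometric functional analysis, *J. ACM* 54 (2007).

[19] V. Cohen-Addad, T. d'Orsi, A. Gupta, E. Lee and D. Panigrahi, Max-Cut with ε-accurate predictions, arXiv:2402.18263.

[20] D. Fotakis, M. Lampis and V. Th. Paschos, Sub-exponential approximation schemes for CSPs: from dense to almost sparse, *STACS* (2016).

[21] S. Arora, B. Barak and D. Steurer, Subexponential algorithms for Unique Games and related problems, *FOCS* (2010).

[22] R. Shaydulin, H. Ushijima-Mwesigwa, I. Safro, S. Mniszewski and Y. Alexeev, Network community detection on small quantum computers, *Adv. Quantum Technol.* 2 (2019).

[23] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer (1991).
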